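\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\res}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{A stable IDEAL characterization of\\ higher dimensional rotating black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An IDEAL characterization identifies a spacetime, up to local isometry, by
covariant equations on its curvature. We give one for the
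Myers-Perry-(anti-)de~Sitter black holes in every dimension $n\ge5$. It allows
equal and vanishing rotation parameters, and it holds on the whole exterior,
the axes and the event horizon. A single equation $Z[g]=0$, algebraic in the
Riemann tensor, selects a finite dimensional family of metrics, and invariants
at one point select the black hole. The characterization is stable without loss
of derivatives: on bounded simply connected domains, the $H^s$ norm of $Z[g]$
is comparable to the $H^{s+2}$ distance from a nearby metric $g$ to the family,
modulo diffeomorphisms. The linearization of $Z$ annihilates only gauge modes
and variations of the parameters.
\end{abstract}

\section{Introduction}

This paper is about recognizing the rotating black holes of Myers and
Perry~\cite{mp}, and their versions with a cosmological constant~\cite{glpp},
from local curvature. We ask for an \emph{IDEAL} (Intrinsic, Deductive,
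Explicit, ALgorithmic) characterization, that is, explicit covariant conditions
on a metric that hold exactly when it is locally isometric to the reference
geometry. Ferrando and S\'aez found such conditions for the Schwarzschild and
Kerr metrics~\cite{fs-schw,fs-kerr}. Khavkine~\cite{kh} found them in all
dimensions for the non-rotating \emph{generalized Schwarzschild-Tangherlini}
(gST) metrics, using the curvature and its derivatives, and posed the rotating
case as a problem.

Two applications are also proposed in~\cite{kh}. Approximate validity of the
equations should indicate closeness to the reference geometry, and their
linearization should give a complete set of gauge invariants. Neither follows
from an exact characterization, whose equations might vanish to higher order.
Measures of deviation from the Kerr metric have been constructed
in~\cite{bvk,gps}, and an approximate Birkhoff theorem in~\cite{ge}. Complete
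sets of gauge invariants are known, by other methods, for gST and Kerr
backgrounds~\cite{kh-compat,aabkw}.

The existing uniqueness theorems for higher dimensional rotating black holes
assume extra structure. This may be a closed conformal Killing-Yano (CCKY)
$2$-form~\cite{hoy,kfk}, a non-degenerate multiple Weyl aligned null direction
in dimension five or six~\cite{bgr,ortaggio,ko}, or data at conformal
infinity~\cite{mpn}. The work closest to ours is that of Matejov and
Khavkine~\cite{mk}. In Euclidean signature, they determine how the CCKY form
constrains the curvature of Kerr-NUT-(A)dS metrics. They show that no non-zero
$2$-form can be built covariantly from that curvature alone, and they leave the
IDEAL characterization open.

We recover the CCKY form from the curvature \emph{up to sign}, which avoids this
obstruction, and we show that its differential equation then follows from the
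Bianchi identity. The result is a characterization of the Myers-Perry-(A)dS
metrics for $n\ge5$ (Theorem~\ref{thm:ideal}). It contains the gST case, where
the differential conditions of~\cite{kh} are no longer needed except to fix one
constant. Our arguments allow coinciding and vanishing eigenvalues. This lets us
prove a quantitative version, valid also at the most symmetric members of the
family, which justifies both applications (Theorem~\ref{thm:stable}). There is
one restriction: if $n$ is even and no rotation parameter vanishes, a region
strictly inside the event horizon may be left out
(Proposition~\ref{prp:adm}).

Section~\ref{sec:pot} writes the model curvature as the Hessian of a function on
the Lorentz algebra. Section~\ref{sec:gMP} constructs the reference geometries,
and Sections~\ref{sec:rec} and~\ref{sec:bianchi} prove two algebraic rigidity
statements. The main theorems are in Section~\ref{sec:ideal}, and
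Section~\ref{sec:disc} discusses their limits.

Throughout, $n\ge5$, the signature is $({-}{+}\cdots{+})$, and the constants
$M\ne0$ and $\la=2\Lambda/((n-1)(n-2))$ are fixed. We identify a skew
endomorphism $X$ with the $2$-form $g(X\cdot,\cdot)$. We write
$(u\wedge v)w=g(v,w)u-g(u,w)v$ and $\langle X,Y\rangle=\frac12\tr XY$, so that
$\langle X,u\wedge v\rangle=g(Xu,v)$. The curvature is the operator
$R(u\wedge v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$, and $R=\la$ means constant
sectional curvature $\la$.

\section{The curvature potential}\label{sec:pot}

Let $V$ be an $n$-dimensional Lorentzian vector space and let $Q\in\so(V)$ have
a real eigenvalue $r>0$. This is an open condition. There are null vectors
$e_\pm$ with $Qe_\pm=\pm re_\pm$ and $g(e_+,e_-)=1$, and
\[
 Q=rE+B,\qquad E=e_+\wedge e_-,
\]
where $B$ acts on the Euclidean \emph{screen} $\Sigma=\{e_+,e_-\}^\perp$. Write
the $n-2$ eigenvalues of $B$ as $\ii r\beta_a$ and put
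\[
 \sigma_a=\frac1{1+\beta_a^2},\qquad \theta=\sum_a\sigma_a,\qquad
 \eps_a=2\sigma_a+\theta-1 .
\]

\begin{dfn}
Such a $Q$ is \emph{admissible} if all $\eps_a>0$. The \emph{potential} $H$, its
gradient $F$ with respect to $\langle\,,\rangle$, and its Hessian $W$ are
\begin{equation}
 H(Q)=\frac{r}{\det_\Sigma(r-B)},\qquad F=\operatorname{grad}H,\qquad
 W=dF\colon\so(V)\to\so(V).
\end{equation}
\end{dfn}

If some $\beta_a$ vanishes, then $\theta>1$ and $Q$ is admissible. This always
happens for odd $n$. The function $H$ is even, Lorentz invariant and homogeneous
of degree $3-n$. Hence $W$ is homogeneous of degree $1-n$, and
\begin{equation}\label{eq:equiv}
 W\ad_Q=\ad_QW=\ad_F,\qquad WQ=(2-n)F .
\end{equation}
With $\rho=(r-B)^{-1}$ on $\Sigma$, we have
$F=H\bigl(r^{-1}(1-\theta)E+\rho-\rho^T\bigr)$.

For an explicit formula, set $G=(z-Q)^{-1}$, $G_{ab}=g(Ge_a,e_b)$ and
\[
 \res{\phi}=\operatorname*{Res}_{z=r}\frac{2z^2\phi(z)}{\det(z-Q)} .
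\]
Then $H=\res1$ and $\langle WX,Y\rangle=\res{\tr(GX)\tr(GY)+\tr(GXGY)}$. The
components $W_{abcd}=-\langle W(e_a\wedge e_b),e_c\wedge e_d\rangle$ are
\begin{equation}\label{eq:W}
 W_{abcd}=\res{G_{ac}G_{db}+G_{ca}G_{bd}-G_{ad}G_{cb}-G_{da}G_{bc}
 -(G_{ab}-G_{ba})(G_{cd}-G_{dc})}.
\end{equation}
This is a Weyl tensor. Its total antisymmetrization vanishes by inspection.
Since $G+G^T=2zGG^T$, its Ricci contraction is the residue of the derivative
$-2\partial_z[z^2(G+G^T)/\det(z-Q)]$, which is zero.

We will compute in \emph{adapted bases}. These are complex eigenbases,
$Qe_a=q_ae_a$, consisting of $e_\pm$ and screen vectors, with an involution
$a\mapsto\bar a$ such that $g_{ab}=\delta_{a\bar b}$ and $q_{\bar a}=-q_a$.
Indices are \emph{independent} if their classes $\{a,\bar a\}$ are distinct;
their eigenvalues may still coincide. Repeated indices are not summed. With
$\gamma_a=(z-q_a)^{-1}$, define
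\[
 f_a=\res{\gamma_a-\gamma_{\bar a}},\quad
 w_{ab}=\res{\gamma_a\gamma_{\bar b}+\gamma_{\bar a}\gamma_b},\quad
 t_{abc}=\res{\gamma_a\gamma_b\gamma_c-\gamma_{\bar a}\gamma_{\bar b}\gamma_{\bar c}} .
\]
Then $Fe_a=f_ae_a$, and $W(e_a\wedge e_b)=w_{ab}\,e_a\wedge e_b$ for independent
$a,b$. For all indices,
\begin{equation}\label{eq:divdiff}
 (q_a+q_b)w_{ab}=f_a+f_b,\qquad (q_a-q_b)t_{ab\bar c}=w_{ac}-w_{bc}.
\end{equation}
When evaluating these quantities we scale $Q$ to $r=1$ and drop the common
positive factor $H$. For screen indices $a,b$ this gives
\begin{equation}\label{eq:values}
 w_{ab}=2\sigma_a\sigma_b(1+\beta_a\beta_b),\quad
 w_{\pm a}=\sigma_a(2-\eps_a)\pm\ii I_a,\quad
 t_{+a\bar b}=\frac{w_{+b}-w_{ab}}{1-\ii\beta_a},
\end{equation}
where $I_a=\beta_a\sigma_a\eps_a$. Also
$\overline{t_{+ab}}=t_{+\bar a\bar b}=-t_{-ab}$, and $t$ with three screen
indices is imaginary. If $\beta_b=0$, then
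\begin{equation}\label{eq:t0}
 w_{\pm b}=1-\theta<0,\qquad t_{\pm ab}=-\frac{\eps_a}{\pm1-q_a}.
\end{equation}
Consequently, for admissible $Q$ and screen indices $a,b$,
\begin{equation}\label{eq:nonzero}
 I_a=0\iff\beta_a=0,\qquad\text{and}\qquad t_{\pm ab}\ne0 .
\end{equation}

\subsection{Generalized Myers-Perry geometries}\label{sec:gMP}

Let $\hat g$ be the Lorentzian space form of curvature $\la$. We use the
following solutions of the CCKY equation $\hat\nabla_u\hat Q=u\wedge\xi$, where
$\zeta$ is the position vector and $\mathbb A$ is a constant skew matrix. For
$\la=0$, take $\xi$ constant and $\hat Q=\zeta\wedge\xi+\mathbb A$. For
$\la\ne0$, work on the quadric $\zeta\cdot\zeta=1/\la$ in $\mathbb R^{n+1}$, or
its universal cover. There let $\hat Q$ be the tangential part of $\mathbb A$,
and $\xi=\la\mathbb A\zeta$. These solutions form a vector space $\mathcal P$,
and any value of $(\hat Q,\xi)$ at a point is taken by exactly one
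$p\in\mathcal P$.

\begin{dfn}
For $p\in\mathcal P$, consider the open set where $\hat Qk=rk$ for some $r>0$
and some $k$ with $\hat g(k,\xi)=1$. Put $\ka=\hat g(k,\cdot)$. On this set the
\emph{generalized Myers-Perry (gMP) metric} is
\begin{equation}
 g_p=\hat g+2MH(\hat Q)\,\ka\otimes\ka .
\end{equation}
A point is \emph{admissible} if $\hat Q$ is admissible there.
\end{dfn}

The metric is unchanged by $(M,p)\mapsto(c^{n-1}M,cp)$ with $c>0$, so varying $p$
also varies the physical mass. Labelling such metrics by skew matrices has a
precedent in the Kerr-de~Sitter-like class of~\cite{mpn}. The next statement is
a covariant form of facts known for Kerr-NUT-(A)dS metrics: the CCKY form was
found in~\cite{kf}, and the curvature was expressed through one function
in~\cite{hhoy}. We prove it to include all degenerate cases.

\begin{prp}\label{prp:model}
The $2$-form $\hat Q$, viewed as an endomorphism $Q$ by means of $g_p$, satisfies
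\begin{equation}\label{eq:structure}
 \nabla_uQ=u\wedge\xi,\qquad \nabla\xi=\la Q+MF(Q),\qquad R=\la+MW(Q).
\end{equation}
Every pair $(Q,\xi)$ with $r>0$ and $g(\xi,e_+)\ne0$ occurs at a point of some
$g_p$, with $p$ depending smoothly on the pair.
\end{prp}

\begin{proof}
Let $\pi u$ be the screen part of $u-\ka(u)\xi$. We have
$\hat\nabla\xi=\la\hat Q$, so $\xi$ preserves $\hat g$, $\hat Q$ and $g_p$.
Differentiating $\hat Qk=rk$ and $\ka(\xi)=1$ gives
\[
 \hat g(\hat\nabla_uk,v)=\hat g(\rho\pi u,\pi v)+\la r\,\ka(u)\ka(v).
\]
Together with $dH(u)=\langle F,u\wedge\xi\rangle=\hat g(Fu,\xi)$, this implies
$d(H\ka)=F$, as one checks on pairs $(u,v)$ and $(u,\xi)$ with $u,v\perp k$.

The map $\vartheta=1+MH\,k\otimes\ka$ satisfies
$g_p=\hat g(\vartheta\cdot,\vartheta\cdot)$. It preserves the $2$-forms $\hat Q$
and $F$, because $k$ is an eigenvector of both. Consider the $\hat g$-metric
connection
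\[
 D_u=\hat\nabla_u+M\bigl(\ka(u)F+H\,k\wedge\rho^T\pi u\bigr).
\]
The quantity $M^{-1}(d^D\vartheta)(u,v)$ equals
\[
 \hat g(Fu,v)k+\Bigl[\ka(v)\bigl(H\hat\nabla_uk-H\rho^T\pi u-Fu\bigr)
 +H\hat g(\rho^T\pi u,v)k-(u\leftrightarrow v)\Bigr],
\]
and vanishes on the same two kinds of pairs. So $\vartheta^{-1}D\vartheta$ is
the Levi-Civita connection of $g_p$. Now
$D_u\hat Q=u\wedge\xi+MH\,\pi u\wedge k=\vartheta u\wedge\vartheta\xi$, which is
the first equation. The second follows by taking the exterior derivative of the
Killing form $g_p(\xi,\cdot)=\hat g(\xi,\cdot)+2MH\ka$.

Let $\Delta=R-\la-MW$. The Ricci identity for $Q$ reads
$[R(X),Q]=[X,\nabla\xi]$, so $[\Delta(X),Q]=0$ by~\eqref{eq:equiv}. The Killing
identity $\nabla_u\nabla\xi=R(u\wedge\xi)$ gives $\Delta(u\wedge\xi)=0$. Suppose
that $Q$ has simple eigenvalues and that $\xi$ has a non-zero projection on each
invariant plane. If $E_\mu$ are the area forms of these planes, then
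$\Delta=\sum\Delta_{\mu\nu}E_\mu\otimes E_\nu$. The first Bianchi identity
removes the terms with $\mu\ne\nu$, and $\Delta(u\wedge\xi)=0$ removes the rest.
Such data are dense, so $\Delta=0$ by continuity in $p$.

Finally, $\vartheta$ carries $(g_p,Q,\xi)$ to $(\hat g,\hat Q,\xi+MHk)$. The
shift $\xi\mapsto\xi+MHk$ preserves $\ka(\xi)$ and is invertible, which proves
the last claim.
\end{proof}

The last step also shows that the polynomial
\begin{equation}\label{eq:P}
 P(z)=\det(z-Q)\Bigl[\la z+g\bigl(\xi,(z-Q)^{-1}\xi\bigr)-\frac{2MHz}{z^2-r^2}\Bigr]
\end{equation}
equals $\det(z-\hat Q)[\la z+\hat g(\xi,(z-\hat Q)^{-1}\xi)]$ on $g_p$. By the
Schur complement formula, this is $\la\det(z-\mathbb A)$ if $\la\ne0$. If
$\la=0$ and $\xi$ is not null, it is $\hat g(\xi,\xi)$ times the characteristic
polynomial of the $\xi^\perp$ block of $\mathbb A$. Thus $P$ has constant
coefficients, by continuity also for null $\xi$.

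\paragraph{Myers-Perry-(A)dS.}
Let $A\in\so(n-1)$ generate rotations at rates $a_i$ in orthogonal planes, with
the usual bound $1+\la a_i^2>0$. For even $n$, give the remaining axis the rate
$a_0=0$. For $\la=0$, take $\xi=\partial_t$ and $\mathbb A=A$. For $\la\ne0$,
take $\mathbb A=\la^{-1}T\oplus A$, where the $2\times2$ matrix $T$, with
$T^2=\la$, generates static time translations. In both cases
\[
 \det(z-\hat Q)=z\det(z-A)\Bigl(1-\sum_i\frac{(1+\la a_i^2)|\zeta_i|^2}{z^2+a_i^2}\Bigr),
\]
where $\zeta_i$ is the component of $\zeta$ belonging to $a_i$. Define $\mu_i$
by $(1+\la a_i^2)|\zeta_i|^2=(r^2+a_i^2)\mu_i^2$. Then $\sum\mu_i^2=1$ and
\begin{equation}\label{eq:detB}
 \det\nolimits_\Sigma(z-B)=z\det(z-A)\sum_i\frac{\mu_i^2}{z^2+a_i^2}.
\end{equation}
The eigenvector is $k=(r-\mathbb A)^{-1}\zeta$ for $\la\ne0$. For $\la=0$ the
same formula gives its spatial part. With suitably oriented angles,
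\[
 \ka=\sum_i\mu_i^2\Bigl(\frac{dt-a_i\,d\phi_i}{1+\la a_i^2}
 +\frac{r^2\,dr}{(1-\la r^2)(r^2+a_i^2)}\Bigr),\qquad
 \frac1H=\det(r-A)\sum_i\frac{\mu_i^2}{r^2+a_i^2}.
\]
This is the Kerr-Schild form~\cite[Sec.~2]{glpp} of the black hole with
parameters $(M,a_i,\Lambda)$. Its polynomial is $P(z)=(\la z^2-1)\det(z-A)$.

\paragraph{gST.}
Write $\hat g=-(\alpha-\la r^2)dv^2+2\,dv\,dr+r^2\Omega_\alpha$, where
$\Omega_\alpha$ has constant curvature $\alpha$. Take
$\hat Q=r\,\partial_r\wedge\partial_v$ and $\xi=\partial_v$. Then
$g_p=\hat g+2Mr^{3-n}dv^2$ is the gST metric of~\cite{kh} with parameters
$(\alpha,M,\Lambda)$. Here $B=0$, so all points are admissible.

\begin{prp}\label{prp:adm}
If $n$ is odd or a rotation parameter vanishes, every point of the
Myers-Perry-(A)dS metric with $r>0$ is admissible. For any black hole with $M>0$
and event horizon $r=r_+$, extremal or not, so is every point with
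$r>r_+-\delta$, for some $\delta>0$.
\end{prp}

\begin{proof}
In the first case $\det B=0$. Otherwise $n$ is even. By~\eqref{eq:detB}, the
rotation rates of $B$ interlace $0$ and the $|a_i|$. With $a_*=\max|a_i|$, every
$\eps_b$ is therefore at least
\[
 \eta(r)=\frac{2r^2}{r^2+a_*^2}+\sum_{i\ge1}\frac{2r^2}{r^2+a_i^2}-1
 =\frac{rU'}{U}+\frac{2r^2(1+\la a_*^2)}{(1-\la r^2)(r^2+a_*^2)},
\]
where $U=r^{-1}(1-\la r^2)\prod_{i\ge1}(r^2+a_i^2)$. At the event horizon,
$U=2M$ and $U'\ge0$. So $\eta(r_+)>0$, and $\eta$ is increasing.
\end{proof}

\subsection{Recovering the $2$-form}\label{sec:rec}

The first identity in~\eqref{eq:equiv} is the integrability condition of the
CCKY equation. In~\cite{mk} that condition is solved for the curvature. We solve
it for the $2$-form.

\begin{prp}\label{prp:rec}
If $Q$ is admissible and $W(Q)\ad_X=\ad_Y$ with $X,Y\in\so(V)$, then
$X\in\mathbb RQ$.
\end{prp}

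\begin{proof}
Since $W$ commutes with $\ad_E$, we may assume that $X$ and $Y$ have a common
$\ad_E$-weight, $0$ or $\pm1$. Define $\Phi$ on $\Sigma$ by
$W(e_+\wedge v)=e_+\wedge\Phi v$. Its eigenvalues are the $w_{+a}$.

Suppose $X=e_+\wedge v\ne0$ and $Y=e_+\wedge v'$. Evaluating the equation on $E$
and on $C\in\so(\Sigma)$ gives $\Phi v=v'$ and $\Phi Cv=Cv'$. As
$\dim\Sigma\ge3$, this forces $v'=cv$ and $\Phi=c$ for some real $c$. Then $B=0$
by~\eqref{eq:nonzero}, and $c=1-\theta<0$. But evaluation on $e_-\wedge u$, with
$u\in\Sigma$ orthogonal to $v$, gives $W(u\wedge v)=c\,u\wedge v$, so $c=2$.
This excludes weight $1$, and weight $-1$ is symmetric.

For weight $0$, subtract a multiple of $(Q,F)$ so that $X\in\so(\Sigma)$. Taking
adjoints shows that $\ad_X$ commutes with $W$, so $X$ commutes with $\Phi$.
By~\eqref{eq:divdiff} and~\eqref{eq:nonzero}, $w_{+a}=w_{+b}$ only if $q_a=q_b$.
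Hence $X$ commutes with $B$. On $\Sigma$, $Y$ differs from $\Phi X$ by a scalar.
So $X$ and $Y$ are diagonal in some adapted basis, with eigenvalues $p_a$ and
$p'_a$, where $p_\pm=0$. The equation becomes
\[
 w_{ab}(p_a+p_b)=p'_a+p'_b\qquad\text{for independent }a,b .
\]
For a screen index $a$, the cases $b=\pm$ give
\[
 p'_a=\sigma_a(2-\eps_a)p_a,\qquad p'_+=\ii I_ap_a .
\]
Averaging over screen indices $b$ and $\bar b$ then gives
$(2-\eps_a-2\sigma_b)p_a=2\beta_a\beta_b\sigma_bp_b$. Multiply by $\eps_b$ and
use $I_bp_b=I_ap_a$. If $p_a\ne0$, we obtain
\[
 2(1-\sigma_b)\eps_b-2(1-\sigma_a)\eps_a=\eps_a\eps_b>0 .
\]
The left side is antisymmetric in $a,b$, so $p_b=0$. Then $I_a=0$ and
$\sigma_a=1$, and the same equation gives $\eps_a=2(1-\sigma_b)$. This
contradicts $\eps_a=1+\theta>2$. Thus $X=0$.
\end{proof}

\subsection{The Bianchi identity}\label{sec:bianchi}

Using the Bianchi identity as an algebraic constraint on the connection is
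standard for type~D metrics~\cite{ppo}. For the tensors $W(Q)$ it can be solved
completely. We first need an inequality.

\begin{lem}\label{lem:ineq}
Let $Q$ be admissible and let $j,m$ be screen indices with $\beta_j\beta_m\ne0$.
Then $\re(1/t_{+j\bar m})\ne\re(1/t_{+jm})$.
\end{lem}

\begin{proof}
The statement is symmetric in $j,m$. Put $u=2-2\sigma_j-\eps_m$ and
$v=2\beta_j\beta_m\sigma_j$. By~\eqref{eq:values},
\[
 \sigma_m\re\frac1{t_{+j\bar m}}
 =\frac{u-v-\beta_j\beta_m\eps_m}{(u-v)^2+\beta_m^2\eps_m^2},
\]
and reversing the sign of $\beta_j$ gives $\sigma_m\re(1/t_{+jm})$. The
difference has numerator
\[
 2\beta_j\beta_m\bigl[(2\sigma_j-\eps_m)u^2-(2\sigma_j+\eps_m)(v^2+\beta_m^2\eps_m^2)\bigr].
\]
If $\theta\ge1$, label the indices so that $\sigma_j\le\sigma_m$. Then
$2\sigma_j\le\eps_m$ and the bracket is negative. If $\theta<1$, label them so
that $\sigma_j\ge\sigma_m$. Then $\eps_m<2\sigma_j<1$, so
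$0<u<2\beta_j^2\sigma_j\le|v|$, and the bracket is again negative.
\end{proof}

\begin{prp}\label{prp:bianchi}
Let $Q$ be admissible, let $u\mapsto S_u\in\so(V)$ be linear, and let $\delta_a$
denote the derivative at $Q$ in the direction $S_a=S_{e_a}$. Then
\[
 \B_{abc|de}:=\delta_aW_{bcde}+\delta_bW_{cade}+\delta_cW_{abde}
\]
vanishes if and only if $S_u=u\wedge\xi$ for some $\xi\in V$.
\end{prp}

\begin{proof}
The tensors $u\wedge\xi$ are solutions, by Proposition~\ref{prp:model} and
linearity, so we may subtract them. Assume $\B=0$. Taking a trace, and
contracting the last two indices with $Q$ using homogeneity, we get
\begin{equation}\label{eq:contr}
 \mathcal D_{abc}:=\sum_d\delta_dW_{ab\bar dc}=0,\qquad
 (WS_a)_{bc}+(WS_b)_{ca}+(WS_c)_{ab}=0 .
\end{equation}
Choose an adapted basis that is orthonormal on $\ker B$, so that $a=\bar a$
exactly when $q_a=0$. Write $S_{a|bc}=g(S_ae_b,e_c)$.

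\emph{Step 1: components.}
The diagonal part $X_{a\bar a}$ of a variation $X$ of $Q$ changes only the
eigenvalues. It affects only those $W_{abcd}$ whose indices form two conjugate
pairs. The off-diagonal part leaves $\det(z-Q)$ fixed to first order, and gives
$\delta G_{ab}=\gamma_a\gamma_{\bar b}X_{ab}$. By~\eqref{eq:W}, its contribution
to $\delta W_{abcd}$ is
\begin{equation}\label{eq:dW}
 [ac|bd]+[bd|ac]-[ad|bc]-[bc|ad]+[ab|cd]-[ba|cd]+[cd|ab]-[dc|ab],
\end{equation}
where $[ac|bd]=g_{ac}t_{cb\bar d}X_{bd}$. In the following list, different
letters denote independent indices, and
\[
 (s_a,s_b,s_c)=(S_{a|bc},S_{b|ca},S_{c|ab}),\qquad y_l=S_{l|\bar li},\qquad
 N_{ac}=2t_{aa\bar c}-t_{a\bar a\bar c}.
\]
Substituting~\eqref{eq:dW} into the indicated components gives
\begin{align}
 \B_{\bar lab|lc}&:& t_{la\bar c}S_{b|ac}&=t_{lb\bar c}S_{a|bc}
   &&(\text{also for }c=a\ne\bar a),\label{B1}\\
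 \B_{+-a|bc}&:& \re(t_{+b\bar c})\,s_a&=0&&(a,b,c\text{ screen}),\label{B2}\\
 \B_{\bar aab|ac}&:& t_{ab\bar c}s_a+N_{ac}s_b&=0&&(a\ne\bar a),\label{B3}\\
 \mathcal D_{abc}&:& t_{a\bar bc}(s_c-s_a)&=t_{\bar abc}(s_b-s_c),\label{B4}\\
 \B_{ilm|\bar l\bar m}&:& \delta_iw_{lm}&=-t_{il\bar m}y_l-t_{i\bar lm}y_m,\label{B5}\\
 \B_{lm\bar m|\bar li}&:& t_{ilm}(y_m-y_l)&=t_{il\bar m}(y_{\bar m}-y_l),\label{B6}\\
 \B_{il\bar\imath|\bar li}&:& \delta_iw_{l\bar\imath}&=-N_{i\bar l}\,y_l
   &&(i\ne\bar\imath).\label{B7}
\end{align}
Here $\delta_i$ acts on $q_a$, $f_a$ and $w_{ab}$ through the diagonal part of
$S_i$. The off-diagonal components of $S$ are of three kinds: $S_{a|ab}$ with
$a\ne\bar a$, the $s_a$, and the $y_l$.

The first kind vanishes by~\eqref{B1} with $c=a$ and~\eqref{eq:nonzero}. Indeed,
since $n\ge5$, we can choose $l$ so that exactly one of $l,a,b$ is $\pm$.

\emph{Step 2: the $s_a$ vanish.}
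Let $a,b,c$ be screen indices and suppose one of $s_a,s_b,s_c$ is non-zero.
By~\eqref{B1} with $l=+$, all three are. By~\eqref{B2}, $\re t_{+b\bar c}=0$ for
each pair. Equation~\eqref{eq:divdiff} gives
$I_b+I_c=-(\beta_b+\beta_c)\re t_{+b\bar c}$, so $I_a=I_b=I_c=0$. But then
$t_{+b\bar c}=-\eps_b$ is real and non-zero, a contradiction.

By the symmetry $Q\mapsto-Q$, it remains to treat a triple $(+,j,m)$. Put
$\tau=t_{+j\bar m}\ne0$. Two instances of~\eqref{B4} are
\[
 \tau(s_j-s_+)+\bar\tau(s_m-s_+)=0,\qquad
 \bar\tau(s_m-s_+)+t_{-jm}(s_m-s_j)=0 .
\]
As a system for $s_j-s_+$ and $s_m-s_+$, they have determinant
$|\tau|^2+2t_{-jm}\re\tau$. If $m=\bar m$, then $t_{-jm}=-\bar\tau$ and the
determinant is $-\bar\tau^2\ne0$. The case $j=\bar\jmath$ is symmetric.
Otherwise,~\eqref{B3} gives $\tau s_j=-N_{jm}s_+$ and
$\bar\tau s_m=-N_{mj}s_+$, with both $N$'s imaginary. Then either all three
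unknowns vanish, or the first equation of the system forces $\re\tau=0$ and the
determinant is $|\tau|^2$. In every case $s_+=s_j=s_m=:s$.

Now use~\eqref{B3} with $(a,b,c)=(+,j,m)$ and multiply by $1+q_m$.
By~\eqref{eq:divdiff},
\[
 (w_{+\bar\jmath}-w_{jm}+2w_{+-}-w_{++}-2w_{+m}+w_{+\bar m})\,s=0 .
\]
If $s\ne0$, the imaginary part of the bracket gives $I_j+3I_m=0$. By symmetry
$I_m+3I_j=0$, so $\beta_j=\beta_m=0$ and $\theta>2$. The second equation
in~\eqref{eq:contr} then reads $(4-2\theta)s=0$. Hence $s=0$.

\emph{Step 3: for fixed $i\ne\bar\imath$, all $y_l$ are equal.}
Let $\nu$ be the number of classes with non-zero eigenvalue, including
$\{+,-\}$. Subtracting a solution $u\wedge\xi$, we may shift all $y_l$ by a
constant. We also note from~\eqref{eq:t0} that
\begin{equation}\label{eq:distinct}
 t_{ilm}\ne t_{il\bar m}\qquad
 \text{if $q_l=0$, $q_m\ne0$ and one of $i,m$ is $\pm$.}
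\end{equation}

Suppose $\nu\ge3$. Take $l,m$ with non-zero eigenvalues such that one of $i,l,m$
is $\pm$. By~\eqref{B6}, also with $l,m$ interchanged, $J=t_{ilm}(y_m-y_l)$ is
unchanged by $l\mapsto\bar l$ and by $m\mapsto\bar m$. The alternating sum of
the four differences vanishes, so
\[
 J\Bigl(\frac1{t_{ilm}}-\frac1{t_{il\bar m}}-\frac1{t_{i\bar lm}}
 +\frac1{t_{i\bar l\bar m}}\Bigr)=0 .
\]
Up to sign, the bracket is twice the difference in Lemma~\ref{lem:ineq}. Thus
$J=0$, and all $y_m$ with $q_m\ne0$ agree. By~\eqref{B6}
and~\eqref{eq:distinct}, the others have the same value.

Suppose $\nu=2$, with classes those of $i$ and $m$. There are $n-4\ge1$ indices
$l$ with $q_l=0$. Their $y_l$ agree, by~\eqref{B6} and~\eqref{eq:distinct}, and
we shift them to zero. Then~\eqref{B5} and~\eqref{B7} give
$\delta_iw_{ll'}=\delta_iw_{l\bar\imath}=0$ for such $l,l'$. Since $W$ is
trace-free, $\sum_{a\ne l}w_{la}=0$ identically, and $w_{la}=w_{l\bar a}$. Hence
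$\delta_iw_{lm}=\delta_iw_{l\bar m}=0$, and~\eqref{B5} gives
$y_m=y_{\bar m}=0$.

Suppose $\nu=1$. Then~\eqref{B5} shows that $y_l+y_m$ is the same for all pairs
among the $n-2\ge3$ screen indices. So the $y_l$ agree.

\emph{Step 4: the same holds for $i=\bar\imath$.}
By~\eqref{B6} with $m=+$ and~\eqref{eq:t0},
$2y_l=(1+q_l)y_++(1-q_l)y_-$. After a shift, $y_l=cq_l$ for all $l\ne i$.

The $3$-form $S'_{a|bc}=Q_{ab}g_{ci}+Q_{bc}g_{ai}+Q_{ca}g_{bi}$ has $y'_l=q_l$
and $S'_i=Q$. Every $3$-form satisfies $\mathcal D=0$, by the symmetry of the
third derivative of $H$ and the first Bianchi identity for $\delta W$.
By~\eqref{eq:dW}, $\mathcal D_{mi\bar m}$ equals $-\delta_iw_{mi}$ plus a linear
combination of the $y_l$. Comparing $S$ with $cS'$ gives
\begin{equation}\label{eq:scale}
 \delta_iw_{mi}=(1-n)c\,w_{mi}\qquad(m\ne i).
\end{equation}
For $q_m\ne0$ we have $f_m=q_mw_{mi}\ne0$. The second equation
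in~\eqref{eq:contr}, with indices $(i,m,\bar m)$, gives $\delta_if_m=-2cf_m$.
Therefore $\delta_iq_m=(n-3)cq_m$, so the diagonal part of $S_i$ is $(n-3)cQ$.
Homogeneity now gives $\delta_iw_{mi}=(1-n)(n-3)c\,w_{mi}$. Comparison
with~\eqref{eq:scale} yields $(n-4)c=0$, so $c=0$.

\emph{Step 5.}
After subtracting a suitable $u\wedge\xi$, every $S_i$ is diagonal.
By~\eqref{B5}, \eqref{B7} and~\eqref{eq:scale}, $\delta_iw_{ab}=0$ for all
independent $a,b$. Differentiating the first identity in~\eqref{eq:divdiff}
gives $W\ad_{S_i}=\ad_{WS_i}$. By Proposition~\ref{prp:rec}, $S_i=c_iQ$. Then
$0=\delta_iw_{ab}=(1-n)c_iw_{ab}$ forces $c_i=0$.
\end{proof}

Next we integrate~\eqref{eq:structure}. This is Cartan's uniqueness argument for
structure equations (compare~\cite{bryant}), with an error term.

\begin{prp}\label{prp:ode}
Let $Q$ be a smooth admissible $2$-form for a metric $g$. Put
$Z=R-\la-MW(Q)$, and define $\xi$ so that $Y_u=\nabla_uQ-u\wedge\xi$ is
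trace-free.
\begin{itemize}
\item[(a)] If $Z=0$, then~\eqref{eq:structure} holds. In normal coordinates at
$x$, both $g$ and $r$ are analytic and are determined by the data $(Q,\xi)(x)$.
\item[(b)] If $Z=O(\tau^2)$ in $C^2$ along a smooth family $(g_\tau,Q_\tau)$,
then in normal coordinates $g_\tau$ differs by $O(\tau^2)$ from any solution of
$Z=0$ with the same data.
\end{itemize}
\end{prp}

\begin{proof}
The second Bianchi identity says that $M\B=-d^\nabla Z$ for $S=\nabla Q$. By
Proposition~\ref{prp:bianchi}, $Y$ is a linear function of $\nabla Z$, with
coefficients smooth in $(g,Q)$. For $K=\nabla\xi-\la Q-MF$, the Ricci identity
and~\eqref{eq:equiv} give
\begin{equation}\label{eq:K}
 v\wedge Ku-u\wedge Kv=[Z(u\wedge v),Q]-(d^\nabla Y)(u,v).
\end{equation}
The left side determines $K$, since its contraction is $\pm((n-2)K+\tr K)$.
So~\eqref{eq:structure} holds up to terms linear in $Z,\nabla Z,\nabla^2Z$.

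In a parallel frame along a geodesic from $x$, the first two equations
in~\eqref{eq:structure} and the Jacobi equation form a closed analytic system of
ordinary differential equations, perturbed by these terms. The Jacobi fields
give the metric in normal coordinates. Uniqueness and analytic dependence on
parameters give~(a), and Gr\"onwall's inequality gives~(b).
\end{proof}

\section{Characterization}\label{sec:ideal}

For a Lorentzian metric $g$, put $\mathcal T=(R-\la)/M$ and consider the linear
map on $2$-forms
\begin{equation}
 L(X)=\mathcal T\ad_X+\frac1{n-2}\ad_{\mathcal TX}.
\end{equation}
If $\mathcal T=W(Q)$ with $Q$ admissible, then $\ker L=\mathbb RQ$,
by~\eqref{eq:equiv} and Proposition~\ref{prp:rec}. So the curvature has this form
exactly when it passes the following covariant test:
\begin{equation}\label{eq:test}
 \text{$\ker L$ is spanned by one admissible $X$, and $\mathcal T=c\,W(X)$ with $c>0$.}
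\end{equation}
Here $X$ is given by cofactors of $L$, and $W(X)$ by~\eqref{eq:W}.

To measure how far the test fails, choose any Riemannian metric with which to
take norms. Let $X$ be an eigenvector for the least eigenvalue of $L^\dagger L$,
and let $cW(X)$ be the orthogonal projection of $\mathcal T$ on $W(X)$. Call $g$
\emph{regular} if this eigenvalue is simple, $X$ is admissible and $c>0$. These
are open conditions. For regular $g$, define
\begin{equation}
 Q[g]=c^{-1/(n-1)}X,\qquad Z[g]=R-\la-MW(Q[g]).
\end{equation}
Then $Q[g]$ is determined up to sign, and $Z[g]$ is a smooth pointwise function
of $g$ and its Riemann tensor. The statement ``$g$ is regular and $Z[g]=0$'' is
equivalent to~\eqref{eq:test}, so it does not depend on the choice of norm.

Define $r$ from $Q[g]$, $\xi$ as in Proposition~\ref{prp:ode}, and $P$
by~\eqref{eq:P}. For $\la<0$, let $\chi$ be the value of $z^{-n}\det(z-Q)$ at
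$z^2=1/\la$. None of $r,P,\chi$ depends on the sign of $Q$.

\begin{thm}\label{thm:ideal}
Let $g$ be a Lorentzian metric in dimension $n\ge5$.
\begin{itemize}
\item[(a)] At a point $x$, $g$ is locally isometric to a gMP metric at an
admissible point if and only if $g$ is regular near $x$, $dr(x)\ne0$, and
\[
 Z[g]=0\quad\text{near }x .
\]
\item[(b)] That metric can be taken to be Myers-Perry-(A)dS with parameters
$(M,a_i,\Lambda)$ if and only if, in addition, at the single point $x$,
\[
 P(z)=(\la z^2-1)\det(z-A),\qquad\text{and}\quad\chi>0\ \text{ if }\la<0 .
\]
\item[(c)] It can be taken to be gST with parameters $(\alpha,M,\Lambda)$ if and
only if, in addition to the conditions in~(a), the $4$-form $Q\wedge Q$ vanishes
near $x$ and $\alpha[g]:=\la r^2+2Mr^{3-n}-g(\xi,\xi)$ equals $\alpha$ at $x$.
\item[(d)] Every regular solution of $Z[g]=0$ is analytic in normal coordinates.
Two solutions are locally isometric at given points, even where $dr=0$, if and
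only if a linear isometry matches their data $\pm(Q,\xi)$. On a connected
manifold, either $r$ is constant, or $dr\ne0$ on a dense set and $P$ is constant.
\end{itemize}
\end{thm}

\begin{proof}
The conditions in (a)--(c) are necessary by Section~\ref{sec:gMP}, because
$Q[g_p]=\pm Q$.

Suppose $Z[g]=0$. By Proposition~\ref{prp:ode}, $g$ is analytic and is
determined near $x$ by $\pm(Q,\xi)(x)$, and these data are isometry invariants.
From~\eqref{eq:structure},
\[
 dr(u)=g(\xi,e_+)g(u,e_-)-g(\xi,e_-)g(u,e_+).
\]
If $dr(x)\ne0$, we can choose the sign of $Q$ so that $g(\xi,e_+)\ne0$.
Proposition~\ref{prp:model} then supplies a gMP metric with the same data. This
proves~(a). It also proves~(d), since $r$ is analytic and $P$ is constant on each
$g_p$.

For~(b) with $\la=0$, the leading coefficient of $P$ gives $\hat g(\xi,\xi)=-1$.
After a Poincar\'e transformation, $\xi=\partial_t$ and $\mathbb A$ is spatial.
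It has the characteristic polynomial of $A$, so it is orthogonally conjugate to
$A$.

For $\la\ne0$, we have $\det(z-\mathbb A)=(z^2-1/\la)\det(z-A)$. The eigenvalues
$\pm\la^{-1/2}$ are simple and define an invariant plane $\Pi$. It is Lorentzian
if $\la>0$ and definite if $\la<0$. In the latter case, the identity
$\det(z-\hat Q)=\la\det(z-\mathbb A)\,\zeta\cdot(z-\mathbb A)^{-1}\zeta$ gives
\[
 \chi=\la\,(\zeta_\Pi\cdot\zeta_\Pi)\prod_i(1+\la a_i^2),
\]
so $\chi>0$ makes $\Pi$ negative definite. In both cases $\Pi^\perp$ is
Euclidean, and $\mathbb A$ is conjugate by an isometry to $\la^{-1}T\oplus A$.

For~(c), $Q\wedge Q=0$ gives $B=0$. Its derivative gives $\xi\wedge Q=0$, so
$\xi$ lies in the span of $e_\pm$. After a boost,
$\xi=e_-+\frac12g(\xi,\xi)e_+$. The data are then determined by $r$ and
$\alpha$, and they agree with those of the gST metric at radius $r$.
\end{proof}

Part~(d) covers the bifurcation surface of the event horizon. A CCKY form extends
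locally along an analytic extension of the metric. It stays admissible there, by
the bound in the proof of Proposition~\ref{prp:adm}, so $Z=0$ by continuity.

We turn to stability. Let $g_0=g_{p_0}$ be any gMP metric. Let $\Omega$ be a
bounded, simply connected Lipschitz domain, whose closure lies in a coordinate
chart and consists of admissible points. An example is a shell
$\{|t|<t_0,\ r_1<r<r_2\}$ that crosses the future event horizon. Fix an integer
$s>n/2$, and write $\|\cdot\|_j$ for the norm of $H^j(\Omega)$. A dot denotes
linearization at $g_0$, and $\dot g_{\dot p}$ is the derivative of $g_p$ along
$\dot p\in\mathcal P$. No field equation is assumed for $g$ or $h$ below.

\begin{thm}\label{thm:stable}
There are constants $C,\delta>0$ with the following properties.
\begin{itemize}
\item[(a)] The kernel of $\dot Z$ on symmetric tensors of class $H^{s+2}$ is
\[
 \N=\{\mathcal L_vg_0+\dot g_{\dot p}:\ v\in H^{s+3},\ \dot p\in\mathcal P\},
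\]
and $\operatorname{dist}_{H^{s+2}}(h,\N)\le C\|\dot Z[h]\|_s$ for all $h$.
\item[(b)] If $\|g-g_0\|_{s+2}<\delta$, then $g$ is regular, and there are
$p\in\mathcal P$ and an embedding $\varphi$ of $\Omega$ such that
\begin{equation}\label{eq:stable}
 C^{-1}\|Z[g]\|_s\le\|g-\varphi^*g_p\|_{s+2}\le C\|Z[g]\|_s
\end{equation}
and $\|\varphi-\mathrm{id}\|_{s+3}+|p-p_0|\le C\|g-g_0\|_{s+2}$. If $g_0$ is
Myers-Perry-(A)dS, so is $g_p$, with nearby mass and rotation parameters.
\end{itemize}
\end{thm}

\begin{proof}
Since $s>n/2$, the map $Z\colon H^{s+2}\to H^s$ is smooth near $g_0$. The map
$\Psi(v,p)=(\mathrm{id}+v)^*g_p$ is smooth from $H^{s+3}\times\mathcal P$ to
$H^{s+2}$ near $(0,p_0)$, because $g_p$ is smooth in $p$ and in the coordinates
near $\overline\Omega$. We have $Z\circ\Psi=0$, and so
$\N=\operatorname{im}d\Psi\subset\ker\dot Z$.

We use the following result~\cite[Thm.~1.1]{cm}. On a bounded Lipschitz domain,
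the closed forms of a given degree and class $H^j$ are the direct sum of
$dH^{j+1}$ and a finite dimensional space of smooth forms, independent of $j$.
Thus an $H^j$ form with a primitive in some Sobolev space has one in $H^{j+1}$,
with a corresponding bound. As $\Omega$ is simply connected, this applies to all
closed $1$-forms.

\emph{Step 1: an estimate modulo gauge.}
Let $j\ge s$, $h\in H^{j+1}$ and $\dot Z[h]\in H^j$. We claim that there is
$v\in H^{j+2}$ with
\begin{equation}\label{eq:garding}
 \|h-\mathcal L_vg_0\|_{j+2}\le C_j\mathcal E,\qquad
 \mathcal E=\|\dot Z[h]\|_j+\|h\|_{j+1}.
\end{equation}
Below, $O(\cdot)$ denotes a linear expression with smooth coefficients. Since
$Q[g]$ has order two, $\|\dot Q\|_{j-1}\le C\|h\|_{j+1}$. We have
\[
 \dot R=\dot Z+M\,dW(\dot Q)+O(h),\qquad d^\nabla\dot R=O(h,\nabla h).
\]
Proposition~\ref{prp:bianchi} therefore gives a vector field $\eta$ with
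\[
 \nabla_u\dot Q=u\wedge\eta+Y_u,\qquad Y=O(\nabla\dot Z,\dot Q,h,\nabla h).
\]
As in~\eqref{eq:K}, the Ricci identity gives $\nabla\eta=O(\nabla Y,\dot Q)$.
Hence $\nabla^2\dot Q=O(\nabla Y,\dot Q)$. It follows that
$\|\dot Q\|_j\le C\mathcal E$, and then $\|\dot R\|_j\le C\mathcal E$.

In coordinates, regard $\Gamma_{a|bc}=\partial_bh_{ac}-\partial_ch_{ab}$ as a
$1$-form in $a$. Its exterior derivative is a multiple of the principal part of
$\dot R$, so $\|d\Gamma\|_j\le C\mathcal E$. By the quoted result,
\[
 \Gamma_{a|bc}=\partial_a\omega_{bc}+\Gamma'_{a|bc},\qquad
 \|\Gamma'\|_{j+1}+\|\omega\|_{j+1}\le C\mathcal E,
\]
with $\omega$ skew. Since $\Gamma_{b|ac}-\Gamma_{c|ab}=\Gamma_{a|bc}$,
\[
 \partial_b(h-\omega)_{ac}-\partial_c(h-\omega)_{ab}=\Gamma'_{b|ac}-\Gamma'_{c|ab}.
\]
A second application gives $(h-\omega)_{ab}=2\partial_bv_a+h'_{ab}$ with
$\|h'\|_{j+2}+\|v\|_{j+2}\le C\mathcal E$. Symmetrize, and use
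$(\mathcal L_vg_0)_{ab}=\partial_av_b+\partial_bv_a+O(v)$. This
proves~\eqref{eq:garding}. If $h\in H^{j+2}$, then $v\in H^{j+3}$, by the
standard identity
\begin{equation}\label{eq:killing}
 \nabla^2v=O(v,\nabla\mathcal L_vg_0).
\end{equation}

\emph{Step 2: coercivity.}
Let $h\in H^{s+2}$ be orthogonal to $\ker\dot Z$. Then it is orthogonal to
$\mathcal L_vg_0$, so~\eqref{eq:garding} gives
$\|h\|_{s+2}\le C(\|\dot Z[h]\|_s+\|h\|_{s+1})$. Suppose a sequence of such
tensors had unit norm and $\dot Z[h]\to0$. By Rellich's theorem and this
estimate, a subsequence would converge to a unit vector that lies in
$\ker\dot Z$ and is orthogonal to it. This is impossible, so
\begin{equation}\label{eq:coercive}
 \|h\|_{s+2}\le C\|\dot Z[h]\|_s\qquad\text{for }h\perp\ker\dot Z .
\end{equation}

\emph{Step 3: the kernel.}
Let $\dot Z[h]=0$. Applying Step~1 with $j=s+1,s+2,\dots$ and subtracting gauge
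modes, we may assume that $h$ has as many continuous derivatives on
$\overline\Omega$ as we need. Then $g_\tau=g_0+\tau h$ satisfies
$Z[g_\tau]=O(\tau^2)$ in $C^2$.

Fix $x\in\Omega$. Proposition~\ref{prp:model} gives a curve $p(\tau)$ through
$p_0$ such that $g_{p(\tau)}$ and $g_\tau$ have the same data at $x$. By
Proposition~\ref{prp:ode}(b), matching their normal charts gives
$g_\tau=\varphi_\tau^*g_{p(\tau)}+O(\tau^2)$, with $\varphi_0=\mathrm{id}$.
Hence $h=\mathcal L_vg_0+\dot g_{\dot p}$ near $x$.

Two local solutions $(v,\dot p)$ differ by a solution of
$\mathcal L_vg_0+\dot g_{\dot p}=0$. By~\eqref{eq:killing}, those are the
parallel sections of an analytic linear connection on
$T\Omega\oplus\Lambda^2T\Omega\oplus\mathcal P$, so their germs continue uniquely
along every path. The germs of local solutions for $h$ therefore form a covering
space of $\Omega$, and there is a global solution. Integrating
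\eqref{eq:killing} along paths of uniformly bounded length shows that $v$ and
$\nabla v$ are bounded. The same identity then gives $v\in H^{s+3}$. So
$\ker\dot Z=\N$, which with~\eqref{eq:coercive} proves~(a).

\emph{Step 4: the nonlinear estimate.}
Write $w=(v,p-p_0)$. By~(a), the map $(w,h)\mapsto\Psi(w)+h$ on
$(\ker d\Psi)^\perp\times\N^\perp$ has invertible derivative at the origin. So
every $g$ near $g_0$ equals $\Psi(w)+h$, with $w$ and $h$ bounded by
$C\|g-g_0\|_{s+2}$. Since $Z[\Psi(w)]=0$,
\[
 Z[g]=\int_0^1dZ|_{\Psi(w)+\tau h}[h]\,d\tau,\qquad\text{so}\qquad
 \|Z[g]-\dot Z[h]\|_s\le C\delta\|h\|_{s+2}.
\]
For small $\delta$, this and~\eqref{eq:coercive} give~\eqref{eq:stable}. The map
$\varphi=\mathrm{id}+v$ is an embedding because $v$ is small in $C^1$.

Finally, let $p_0$ be of Myers-Perry type. For nearby $p$, the vector $\xi$ is
still timelike if $\la=0$, and the simple pair of eigenvalues and the signature
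of its plane $\Pi$ persist if $\la\ne0$. A rescaling
$(M,p)\mapsto(c^{n-1}M,cp)$ and an isometry of $\hat g$ bring $p$ to the standard
form.
\end{proof}

For gST backgrounds, the remaining conditions of Theorem~\ref{thm:ideal}(c)
remove the parameter variations. The linearized characterization is then complete
in the sense proposed in~\cite{kh}.

\begin{cor}
On a gST background, near a point where $dr\ne0$, a smooth $h$ is pure gauge if
and only if the linearizations of $Z[g]$, $Q\wedge Q$ and $\alpha[g]$ vanish on
$h$.
\end{cor}

\begin{proof}
The three linearizations are gauge invariant, since $Z$, $Q\wedge Q$ and
$\alpha[g]-\alpha$ vanish on every pullback of the background. Conversely,
suppose they vanish. The proof of Theorem~\ref{thm:ideal}(c) shows that, up to
$O(\tau^2)$, the data of $g_0+\tau h$ at $x$ are those of $g_0$ at some radius
$r(\tau)$. As $dr\ne0$, these data are obtained by smoothly moving the point and
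the frame. So in Step~3 we can take $p(\tau)=p_0$.
\end{proof}

\section{Discussion}\label{sec:disc}

For $n\ge5$, the pointwise algebraic form of the curvature singles out the gMP
family among metrics with non-constant $r$, and the deviation from that form
controls the distance to the family. The differential orders cannot be lowered.
A metric has no tensor invariants of order one, and $Z$ has order two. The labels
$P$ and $\alpha$ have order three, which is needed because gST metrics with
different $\alpha$ have the same pointwise curvature tensors. The bound $n\ge5$
is also needed: in four dimensions, the C-metric has the algebraic curvature of
the Schwarzschild metric.

Our results have three limitations. First, for even $n$ they say nothing about
inadmissible points, which for black holes lie strictly inside the horizon. Some
restriction is necessary in Proposition~\ref{prp:rec}, since $X=E$ is a second
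solution when all $\beta_a^2=n-1$. Second, $Z[g]=0$ also has solutions with
constant $r$, such as the Nariai metric. Theorem~\ref{thm:ideal}(d) determines
them by their data, but we have not listed them. Third, the constants in
Theorem~\ref{thm:stable} depend on $\Omega$. Weighted estimates on unbounded
domains would be needed for the intrinsic definition of asymptotic flatness
suggested in~\cite{kh}.

\end{document}
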